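\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rcub}{r_{\mathrm{cub}}}

\begin{document}
\title{The number of trajectories in cubature formulas for Greeks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teichmann showed that the Greeks of a diffusion driven by $d$ Brownian motions can be calculated up to order $t^{(m+1)/2}$ from at most $2\dim\A^m_{d,1}$ trajectories, where $\A^m_{d,1}$ is the free nilpotent algebra of step $m$. We determine how many trajectories are needed. For a direction of lowest degree $k$ the answer is $2\dim\A_{d,1}^{\lfloor (m-k)/2\rfloor}$, up to a factor between $d/(d+5)$ and $(d+1)/d$, for all $m$ and $d$. Weights which do not depend on time cost at most a further factor of order $m$. The constructions are explicit and extend to higher derivatives. As a by-product we prove a conjecture of Hinrichs and Novak on cubature in $\R^d$.
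\end{abstract}

\subjclass[2020]{65C30, 65D32, 60H35}
\keywords{Cubature formulas, Wiener space, Greeks, nilpotent Lie groups, lower bounds}
\maketitle

\section{Introduction}

Cubature on Wiener space, introduced by Lyons and Victoir \cite{LV}, replaces Brownian motion by finitely many weighted trajectories. Teichmann \cite{Tei} carried the method over to derivatives of expected values with respect to the initial value, the Greeks. Each trajectory costs the solution of one ordinary differential equation, and we ask how many are needed.

Consider in $\R^N$ the equation
\[
dY_t^y=V_0(Y_t^y)\,dt+\sum_{i=1}^d V_i(Y_t^y)\circ dB_t^i,\qquad Y_0^y=y,
\]
and put $P_tf(y)=E(f(Y_t^y))$. Throughout, $f$ and the $V_i$ are $C^\infty$-bounded, that is, their derivatives of every positive order are bounded. As usual we ask the same of the It\^o correction $\sum_{i\ge1}dV_i\cdot V_i$, so that the derivatives of the flow have all moments. This is automatic for bounded fields and for linear fields. We write $Y_t^y(\omega)$ for the solution driven by an $H^1$-trajectory $\omega$ in $\R^{d+1}$ in place of $(t,B_t)$.

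Let $e_1,\dots,e_d$ be non-commuting variables of degree $1$, and $e_0$ one of degree $2$. Let $\A^m=\A^m_{d,1}$ be the algebra of polynomials in them, truncated above degree $m$, and let $\Delta_h$ multiply terms of degree $j$ by $h^j$. Substituting $V_i$ for $e_i$ turns a polynomial $a$ into a differential operator $V_a$. A \emph{direction} is a Lie polynomial $w\ne0$, and $k$ denotes the lowest degree occurring in it. The Greek of order $q\ge0$ is
\[
\Gamma_tf(y):=(V_{\Delta_{\sqrt t}w})^qP_tf(y).
\]
The case $q=1$ is that of \cite{Tei}, since then
\[
\Gamma_tf(y)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}E(f(Y_t^{y+\epsilon v})),\qquad v=V_{\Delta_{\sqrt t}w}(y).
\]
We look for real weights and trajectories, independent of the equation and of $f$, with
\begin{equation}\label{estimate}
\Gamma_tf(y)=\sum_{j=1}^r\mu_jf(Y_t^y(\omega_j))+\Oh(t^{\frac{m+1}2})\qquad(t\downarrow0).
\end{equation}
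Let $\rmin$ be the least possible $r$. Let $\rcub\ge\rmin$ be the least $r$ among cubature formulas, in which the weights are fixed and the trajectories are rescaled with $t$ (see Definition \ref{def}).

The main theorem of \cite{Tei} gives $\rcub\le2\dim\A^m$ for $q=1$ and for directions of degree at most $m-1$ without an $e_0$-term. Its proof applies Tchakaloff's theorem to the positive and negative parts of a Malliavin weight. We show that the true number is roughly the square root of this bound. Assume $m\ge\max(1,qk)$ and put
\[
m':=m-qk,\qquad s:=\lfloor m'/2\rfloor .
\]
Theorem \ref{main} asserts that, for all $d$, $m$, $q$ and every direction,
\begin{equation}\label{mainbound}
\frac{d}{d+5}\,(q+1)\dim\A^s\ \le\ \rmin\ \le\ \frac{d+1}{d}\,(q+1)\dim\A^s .
\end{equation}
This determines $\rmin$ up to absolute constants, and asymptotically as $d\to\infty$, uniformly in $m$. The weights behind the upper bound grow as $t\downarrow0$. Theorem \ref{formulas} provides cubature formulas, which have fixed weights and, as in \cite{Tei}, an error constant involving only $m+1$ derivatives of $f$. For $q=1$ it gives the following.
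\begin{itemize}
\item We always have $\rcub\le60(2s+1)\dim\A^s$. For fixed $d$ and $w$ it follows that $\rcub^{1/m}\to\sqrt{\rho}$ as $m\to\infty$, where $\rho=\frac12(d+\sqrt{d^2+4})$ is the growth rate of $\dim\A^m$.
\item If $m-k$ is even, then $\rcub=2d^s+\Oh(d^{s-1})$ for fixed $m$ and $d\to\infty$. The bound of \cite{Tei} is of size $2d^m$.
\item If $m-k$ is odd, then $\rcub\le4d^s+\Oh(d^{s-1})$. By Proposition \ref{odd} the constant $4$ is sharp for $s=1$ and cannot be lowered below $3$ for any $s\ge1$.
\end{itemize}

\begin{remark}
We know of no earlier improvement of Teichmann's bound in general degree, and of no lower bound for Greeks. Later work concerns $q=0$ and positive weights. There are explicit formulas of degree $5$ \cite{LV} and $7$ \cite{FHLL} for all $d$. For the algorithms of \cite{HT,KCF} in general degree, the size bound is still of order $\dim\A^m$. The bibliography of \cite{MN} lists a recent work entitled \emph{Lower bounds for the support of cubature measures on Wiener space and optimal degree-five constructions}. We have not seen its text, and we claim no novelty for lower bounds when $q=0$.
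\end{remark}

\begin{remark}
Several of our tools are classical. Bounding the number of nodes by the rank of a moment matrix goes back to Stroud \cite{Str}, and the parity argument in Proposition \ref{odd} to M\"oller \cite{Mol}. Raising the weak order by signed combinations is the extrapolation method of \cite{TT,OTV}. Applied to a formula of degree three with $2d$ trajectories, it already leads to the order $(2d)^s$. For signed formulas in $\R^d$ the right power of $d$ is also known \cite{HN,Dil}. The sharp constant and the sharp growth in $m$ in \eqref{mainbound} come from Proposition \ref{recursion}. It uses a non-commutative form of the explicit midpoint rule, suggested by the simplex formulas of Grundmann and M\"oller \cite{GM}.
\end{remark}

\section{Cubature on Wiener space}

We keep the setting of \cite{LV,Tei} and need the following notations and standard facts.

\begin{enumerate}
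\item For a word $I=(i_1,\dots,i_l)$ in the letters $0,\dots,d$, let $\deg I$ be its length plus its number of zeros, and let $x^I$ be the coefficient of $e_{i_1}\cdots e_{i_l}$ in $x$. The monomials of degree $j$ span a space $W_j$. We put $a_j=\dim W_j$ and $n_j=\dim\A^j$, both zero for $j<0$. Then $a_0=n_0=1$, and for $j\ge1$
\[
a_j=da_{j-1}+a_{j-2},\qquad n_j=dn_{j-1}+n_{j-2}+1 .
\]

\item The exponentials of Lie polynomials form a group $G^M\subset\A^M$, which $\Delta_h$ preserves. The \emph{model equation} is given by $V_i(x)=xe_i$ on $\A^M$. Started at $1$ and driven by $\omega$, it ends at a point of $G^M$, the \emph{signature} of $\omega$. By Chow's theorem and the continuity of the sub-Riemannian distance \cite{Mon}, every point of $G^M$ is a signature, and the points of a compact set are signatures of trajectories of bounded length.

\item Driven by Brownian motion and started at $x$, the model equation has the solution $xX_t$. The coordinates of $X_t\in G^M$ are the iterated Stratonovich integrals. The law of $X_t$ is that of $\Delta_{\sqrt t}X_1$, and by \cite{LV}
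\[
E(X_1)=\exp(L),\qquad L:=e_0+\frac12\sum_{i=1}^de_i^2 .
\]

\item The functions $x^I$ with $\deg I\le M$ are linearly independent on $G^M$. For $j\le M$, those with $\deg I\le j$ span the space $\Pol_j$ of polynomials of weighted degree at most $j$ in the exponential coordinates \cite{Reu}. Thus $\dim\Pol_j=n_j$, and $\Pol_i\Pol_j\subset\Pol_{i+j}$ for $i+j\le M$.

\item A trajectory $\omega$ on $[0,1]$ is rescaled to $[0,t]$ by
\[
\omega^{[t]}(tu)=\big(t\omega^0(u),\sqrt t\,\omega^1(u),\dots,\sqrt t\,\omega^d(u)\big).
\]
In $V_a$, an element $a\in\A^M$ is read as a polynomial of degree at most $M$.
\end{enumerate}

\begin{definition}\label{def}
A \emph{rule} of degree $m$ assigns to every $t\in(0,1]$ real weights $\mu_1,\dots,\mu_r$ and $H^1$-trajectories $\omega_1,\dots,\omega_r$ on $[0,t]$, such that \eqref{estimate} holds for all $N$, $V_i$, $f$ and $y$. A \emph{cubature formula} of degree $m$ is, as in \cite{Tei}, an identity
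\begin{equation}\label{identity}
w^q\exp(L)=\sum_{j=1}^r\mu_jx_j\quad\text{in }\A^m,\qquad x_j\in G^m,\ \mu_j\ne0 .
\end{equation}
The least $r$ is denoted by $\rmin$ for rules and by $\rcub$ for cubature formulas.
\end{definition}

\begin{lemma}[Taylor expansion]\label{taylor}
\textup{(a)} If $\omega$ has signature $x\in G^M$, then
\[
f(Y_t^y(\omega^{[t]}))=V_{\Delta_{\sqrt t}x}f(y)+\Oh(t^{\frac{M+1}2}),
\]
uniformly over $\omega$ of bounded length. The constant involves derivatives of $f$ up to order $M+1$.

\textup{(b)} With $a=w^q\exp(L)\in\A^m$ we have
\[
\Gamma_tf(y)=V_{\Delta_{\sqrt t}a}f(y)+\Oh(t^{\frac{m+1}2}).
\]
The constant involves derivatives of $f$ up to order $m+1$.
\end{lemma}

\begin{proof}
(a) Iterate the fundamental theorem of calculus. The remainder is a finite sum of iterated integrals of $V_{i_1}\cdots V_{i_l}f$ along the solution, over words of length at most $M+1$ and degree at least $M+1$. The solution stays in a compact set, which gives the estimate.

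(b) The process $Y_u^y$ and its derivatives in $y$ differ from their initial values by $\Oh(\sqrt u)$ in every $L^p$, locally uniformly in $y$ \cite{Kun}. Let $g$ have derivatives of polynomial growth. Then the derivatives of $P_ug-g$ at $y$ up to order $q$ are $\Oh(\sqrt u)$, with a constant involving $q+1$ derivatives of $g$. Since $P_ug-g=\int_0^uP_{u'}V_Lg\,du'$, they are also $\Oh(u)$, with $q+2$ derivatives of $g$. By It\^o's formula,
\[
P_tf-\sum_{j=0}^s\frac{t^j}{j!}V_L^jf=\int_0^t\frac{(t-u)^{s-1}}{(s-1)!}(P_u-1)V_L^sf\,du,
\]
where the right side means $(P_t-1)f$ if $s=0$. Apply $(V_{\Delta_{\sqrt t}w})^q$, an operator of order $q$ with coefficients $\Oh(t^{qk/2})$. Use the first estimate if $m'=2s$ and the second if $m'=2s+1$. The result is $\Oh(t^{(m+1)/2})$ and involves $m'+q+1\le m+1$ derivatives of $f$. Finally, $w^q\sum_{j\le s}L^j/j!$ differs from $a$ by homogeneous terms of degree greater than $m$, whose operators have order at most $q+2s$.
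\end{proof}

Hence a cubature formula gives a rule with fixed weights: take trajectories with signatures $x_j$ and rescale them. In particular $\rmin\le\rcub$. We record two estimates for the dimensions.

\begin{lemma}\label{dims}
For $j\ge0$ we have $n_{j-1}\le\min(\frac1d,\frac23)\,n_j$ and
\[
a_j-a_{j-2}\ge\max\Big(d^j,\frac d{d+5}\,n_j\Big).
\]
\end{lemma}

\begin{proof}
The case $j=0$ is clear, so let $j\ge1$. The recursion gives $n_j\ge dn_{j-1}$. For $d=1$ it also gives $n_{j-1}\le2n_{j-2}+1$, whence $n_j\ge\frac32n_{j-1}$.

Next, $a_j-a_{j-2}=da_{j-1}\ge d^j$. For $i\ge0$ we have $a_{i-1}\le a_i/d$, so $a_{i+1}\le(d+\frac1d)a_i$. Summing $da_i=a_{i+1}-a_{i-1}$ over $0\le i\le j$ yields
\[
dn_j\le a_{j+1}+a_j\le\Big(d+1+\frac1d\Big)\Big(d+\frac1d\Big)a_{j-1}\le d(d+5)a_{j-1}.\qedhere
\]
\end{proof}

The time coordinate $x^0$ equals $1$ at $X_1$, and this is the only polynomial relation. Results of this type are known, see \cite{BJA}. We include the short proof.

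\begin{lemma}\label{null}
Let $M\ge\max(s,2)$. The space $\mathcal N$ of all $u\in\Pol_s$ with $u(X_1)=0$ almost surely equals $(x^0-1)\Pol_{s-2}$.
\end{lemma}

\begin{proof}
The space $\mathcal N$ contains $(x^0-1)\Pol_{s-2}$, which has dimension $n_{s-2}$. It therefore suffices to find $n_s-n_{s-2}=a_s+a_{s-1}$ linearly independent variables $u(X_1)$.

The iterated Stratonovich and It\^o integrals of degree at most $s$ span the same space. Take the It\^o integrals of degree $s$ or $s-1$. Those with different sequences of non-zero letters are orthogonal. Those with a given sequence $i_1,\dots,i_l$ are, up to non-zero factors, the multiple Wiener integrals over $0<t_1<\dots<t_l<1$ with kernels
\[
t_1^{c_0}(t_2-t_1)^{c_1}\cdots(1-t_l)^{c_l},\qquad c_0+\dots+c_l=\lfloor(s-l)/2\rfloor .
\]
These are distinct monomials of one degree in the barycentric coordinates, so they are linearly independent.
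\end{proof}

\section{Lower bounds for the Greeks}

In the model equation the derivative with respect to the initial value is the derivation
\[
\partial u(x):=\frac d{d\epsilon}\Big|_{\epsilon=0}u(\exp(\epsilon w)x).
\]
For linear $u$ we have $\partial u(x)=u(wx)$. Choose a word $I$ of degree $k$ with $w^I\ne0$ and put $z=x^I/w^I$. Then $z$ is homogeneous of degree $k$ and $\partial z=1$. We first show that many polynomials are killed by $\partial$.

\begin{lemma}\label{invariants}
Let $M\ge\max(s,2)$. There are $u_1,\dots,u_p\in\Pol_s$ with $p\ge a_s-a_{s-2}$, such that $\partial u_i=0$ and the variables $u_i(X_1)$ are orthonormal in $L^2$.
\end{lemma}

\begin{proof}
The map $\partial:\Pol_j\to\Pol_{j-k}$ is the transpose of $\A^{j-k}\to\A^j$, $a\mapsto wa$. The latter is injective, because the lowest homogeneous parts of $w$ and of $a\ne0$ have a non-zero product. So the kernel $F_j$ of $\partial$ on $\Pol_j$ has dimension $n_j-n_{j-k}$.

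We claim that $\dim(F_s\cap\mathcal N)\le\dim F_{s-2}$. Note that $c:=\partial x^0$ is a constant. If $c=0$, then $F_s\cap\mathcal N=(x^0-1)F_{s-2}$ by Lemma \ref{null}. If $c\ne0$, write a non-zero element of $F_s\cap\mathcal N$ as $(x^0-1)^lg$ with $l\ge1$ maximal. Applying $\partial$ gives $lcg+(x^0-1)\partial g=0$, which contradicts maximality. So the intersection is zero in this case.

The $L^2$-product is definite on a complement of $F_s\cap\mathcal N$ in $F_s$. Since $(a_j)$ is non-decreasing, this complement has dimension at least
\[
\dim F_s-\dim F_{s-2}=a_s+a_{s-1}-a_{s-k}-a_{s-k-1}\ge a_s-a_{s-2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{lower}
Every rule of degree $m$ has $r\ge(q+1)(a_s-a_{s-2})$.
\end{theorem}

\begin{proof}
Put $\varepsilon=\sqrt t$. Apply the rule to the model equation with $M=2s+2(q+1)k$ and $y=1$, and denote the endpoints by $y_j\in G^M$. For a linear function $u$, scaling gives
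\[
\Gamma_tu(1)=E\big(u((\Delta_\varepsilon w)^qX_t)\big)=E\big(\partial^q(u\circ\Delta_\varepsilon)(X_1)\big).
\]
With the $u_i$ of Lemma \ref{invariants}, define
\[
\phi_{\alpha i}=z^\alpha\cdot(u_i\circ\Delta_{1/\varepsilon}),\qquad0\le\alpha\le q,\quad1\le i\le p .
\]
On $G^M$, the product $\phi_{\alpha i}\phi_{\beta l}$ is a linear combination of the finitely many functions $x^I$, with coefficients $\Oh(\varepsilon^{-2s})$. We apply \eqref{estimate} to each $x^I$ and use $\partial(u_iu_l)=0$ to obtain
\begin{multline*}
\varepsilon^{-qk}\sum_{j=1}^r\mu_j\phi_{\alpha i}(y_j)\phi_{\beta l}(y_j)\\
=\varepsilon^{(\alpha+\beta-q)k}E\big((u_iu_l\,\partial^qz^{\alpha+\beta})(X_1)\big)+\Oh(\varepsilon^{m+1-qk-2s}).
\end{multline*}
The error tends to zero, since $m-qk\ge2s$. The main term vanishes if $\alpha+\beta<q$, equals $q!\,\delta_{il}$ if $\alpha+\beta=q$, and tends to zero if $\alpha+\beta>q$.

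Thus the left side, as a matrix with rows $(\alpha,i)$ and columns $(\beta,l)$, converges to an invertible matrix of size $(q+1)p$. For each $t$ it is a sum of $r$ matrices of rank at most one. Hence $r\ge(q+1)p$.
\end{proof}

\begin{remark}
The bound persists if \eqref{estimate} is required only for compactly supported $V_i$ and $f$. Multiply the model fields and the $x^I$ by a cut-off $\chi$ which equals $1$ near the unit. The endpoints remain in $G^M$, and by Lemma \ref{taylor}(b) the Greeks change by $\Oh(t^{(m+1)/2})$. The proof then runs with the weights $\mu_j\chi(y_j)$.
\end{remark}

For cubature formulas there is a further obstruction when $m'$ is odd.

\begin{proposition}\label{odd}
Let $q=1$ and $m=k+2s+1$ with $s\ge1$. Then
\[
\rcub\ge(4-2\theta_s)d^s-\Oh(d^{s-1}),\qquad\theta_s:=\sum_{i=0}^s\frac{(-1)^i}{i!}\le\frac12,
\]
with a constant depending only on $s$.
\end{proposition}

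\begin{proof}
Given \eqref{identity}, the form $\langle u,u'\rangle=\sum_j\mu_ju(x_j)u'(x_j)$ comes from a non-degenerate form on $\R^r$. It equals $E(\partial(uu')(X_1))$ whenever $uu'\in\Pol_m$.

Let $\Lambda$ be the space of linear forms in $x^1,\dots,x^d$ killed by $\partial$, so that $\dim\Lambda\ge d-1$. Let $F$ be the space of homogeneous polynomials of degree $s$ killed by $\partial$. Let $F'$ be the intersection of $F$ with the ideal generated by $\Lambda$. In degree $s$, the quotient by this ideal has dimension
\[
\sum_{i=0}^s(-1)^i\binom{\dim\Lambda}{i}a_{s-i}=\theta_sd^s+\Oh(d^{s-1}).
\]
The equation $\partial u=0$ imposes at most $n_{s-1}$ conditions. Hence
\[
\dim F+\dim F'=(2-\theta_s)d^s+\Oh(d^{s-1}).
\]

Choose $\lambda\in\Lambda$ which vanishes only at those $x_j$ where all of $\Lambda$ vanishes. Map $(u,u')\in F\times F'$ to the vector of values of $u+\lambda u'$ at the $x_j$. A product of two such functions has degree at most $2s+2\le m$ and is killed by $\partial$. The image is therefore totally isotropic and has dimension at most $r/2$.

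It remains to show that the map is injective. Suppose that $u+\lambda u'$ vanishes at all $x_j$. Homogeneous polynomials of odd degree have mean zero, so
\[
0=\langle zu,u+\lambda u'\rangle=E(u(X_1)^2).
\]
By Lemma \ref{null}, $\mathcal N$ contains no non-zero homogeneous polynomial, hence $u=0$. Then $u'$ vanishes at the $x_j$ with $\lambda(x_j)\ne0$. It vanishes at the others because it lies in the ideal. So $0=\langle zu',u'\rangle=E(u'(X_1)^2)$, and $u'=0$.
\end{proof}

\section{Short cubature formulas for Greeks}

Since $w^q\exp(L)=\sum_{j\le s}w^qL^j/j!$ in $\A^m$, we have to represent $L^j$ by about $n_j$ group elements. We start from the generator of a compensated Poisson process. With
\[
J:=\sum_{i=1}^d\exp(e_i),\qquad b:=e_0-\sum_{i=1}^de_i,
\]
we have
\begin{equation}\label{poisson}
J+b-d=L+\text{terms of degree at least }3 .
\end{equation}
We let a jump last one step and a move along $b$ last two steps. The number of trajectories then obeys the same recursion as $a_j$.

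\begin{proposition}\label{recursion}
Fix $M\ge1$. For $\tau>0$ there are sets $S_0(\tau)\subset S_1(\tau)\subset\dots\subset G^M$ with $|S_j(\tau)|\le n_j+n_{j-1}$, and linear combinations $U_j(\tau)$ of the points of $S_j(\tau)$, with the following properties.
\begin{enumerate}
\item The component of $U_j(\tau)$ in $W_i$ is a polynomial in $\tau$ of degree at most $i$.
\item $U_j(0)=L^j+{}$terms of degree greater than $2j$.
\item For fixed $j$ and $0<\tau\le1$, the points stay in a compact set and the coefficients are $\Oh(\tau^{-j})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $g=\exp(\tau b)$, $Z_{-1}=0$ and $Z_0=1$. Define $Z_l$ for all $l\in\mathbb Z$ by the equivalent relations
\[
Z_{l+1}=\tau Z_lJ+Z_{l-1}g,\qquad Z_{l-1}=(Z_{l+1}-\tau Z_lJ)g^{-1}.
\]
In particular $Z_{-2}=g^{-1}$. Recall that $J$ is a sum of $d$ group elements. By induction on $l\ge0$, each of $Z_l$ and $Z_{-2-l}$ is a combination of at most $a_l$ products of the elements $\exp(e_i)$ and $g^{\pm1}$, with coefficients bounded for $\tau\le1$. Let $S_j(\tau)$ consist of the products occurring in $Z_{-j-1},\dots,Z_j$. There are at most $n_j+n_{j-1}$ of them.

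We have $(Z_{l-1},Z_l)=(0,1)T^l$ for all $l\in\mathbb Z$, where
\[
T=\begin{pmatrix}0&g\\1&\tau J\end{pmatrix},\qquad
T^{-1}=\begin{pmatrix}-\tau Jg^{-1}&1\\g^{-1}&0\end{pmatrix}.
\]
Define
\begin{gather*}
K(\tau):=\frac{T-T^{-1}}\tau=\begin{pmatrix}Jg^{-1}&(g-1)/\tau\\(1-g^{-1})/\tau&J\end{pmatrix},\\
U_j(\tau):=(0,1)\,(K(\tau)-d)^j\begin{pmatrix}1\\1\end{pmatrix}.
\end{gather*}
The matrix $(K(\tau)-d)^j$ is a real combination of the $T^l$ with $|l|\le j$, with coefficients $\Oh(\tau^{-j})$. So $U_j(\tau)$ is the same combination of the elements $Z_{l-1}+Z_l$. It therefore lies in the span of $S_j(\tau)$, and (3) holds.

The entries of $K(\tau)$ are polynomials in $\tau$, in which the coefficient of $\tau^i$ contains only terms of degree at least $i$. Sums and products preserve this property, which proves (1). Finally,
\[
K(0)=\begin{pmatrix}J&b\\b&J\end{pmatrix},\qquad K(0)\begin{pmatrix}1\\1\end{pmatrix}=\begin{pmatrix}1\\1\end{pmatrix}(J+b).
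\]
Hence $U_j(0)=(J+b-d)^j$, and (2) follows from \eqref{poisson}.
\end{proof}

\begin{theorem}\label{main}
Let $d\ge1$ and $q\ge0$, and let $w$ be a direction of lowest degree $k$. Let $m\ge\max(1,qk)$ and $s=\lfloor(m-qk)/2\rfloor$. Then
\[
(q+1)(a_s-a_{s-2})\le\rmin\le(q+1)(n_s+n_{s-1}).
\]
In particular,
\[
\frac d{d+5}\le\frac{\rmin}{(q+1)\dim\A^s_{d,1}}\le\frac{d+1}d .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{lower} and Lemma \ref{dims}, we only have to construct a rule. Put
\[
\kappa=q+2s+s(2s+1),\qquad M=(\kappa+1)(m+1),\qquad h=t^{\frac{m+1}2},\qquad\tau=h^{2s+1},
\]
and consider in $\A^M$ the element
\[
R:=\Big(\frac{\exp(hw)-1}h\Big)^q\sum_{j=0}^s\frac{h^{-2j}}{j!}\Delta_hU_j(\tau).
\]
It is a combination $\sum_i\mu_ix_i$ of the points $\exp(\alpha hw)\Delta_hx$ with $0\le\alpha\le q$ and $x\in S_s(\tau)$. There are at most $(q+1)(n_s+n_{s-1})$ of them. They stay in a compact set, and the weights are $\Oh(h^{-q-2s}\tau^{-s})=\Oh(h^{-\kappa})$.

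By Proposition \ref{recursion}, $h^{-2j}\Delta_hU_j(\tau)=L^j+\Oh(h+\tau h^{-2j})$. Therefore
\[
R=w^q\sum_{j=0}^s\frac{L^j}{j!}+\Oh(h).
\]
Choose trajectories $\omega_i$ of bounded length with signatures $x_i$. Parts (a) and (b) of Lemma \ref{taylor} give in turn
\[
\sum_i\mu_if(Y_t^y(\omega_i^{[t]}))=V_{\Delta_{\sqrt t}R}f(y)+\Oh(h^{-\kappa}t^{\frac{M+1}2})=\Gamma_tf(y)+\Oh(t^{\frac{m+1}2}).\qedhere
\]
\end{proof}

This rule has unbounded weights, and our estimate for it uses $M+1$ derivatives of $f$. Both drawbacks disappear when the limits $h,\tau\to0$ are replaced by exact extrapolation. A polynomial $\Phi$ of degree less than $p$ has vanishing $p$th differences, so for every $h>0$
\begin{equation}\label{extra}
\Phi(0)=\sum_{l=1}^p(-1)^{l-1}\binom pl\Phi(lh).
\end{equation}

\begin{lemma}\label{assemble}
For $0\le j\le s$ let $C_j\in\A^m$ be equal to $L^j$ up to terms of degree greater than $2j$, and put $p_j=m'-2j+1$. Then for every $h>0$ we have in $\A^m$
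\begin{equation}\label{explicit}
w^q\exp(L)=\sum_{j=0}^s\sum_{l=1}^{p_j}\frac{(-1)^{l-1}}{j!\,(lh)^{q+2j}}\binom{p_j}l\big(\exp(lhw)-1\big)^q\,\Delta_{lh}C_j .
\end{equation}
\end{lemma}

\begin{proof}
The expression $\Phi_j(h)=h^{-q-2j}(\exp(hw)-1)^q\Delta_hC_j$ is a polynomial in $h$ with $\Phi_j(0)=w^qL^j$. Its coefficient of $h^i$ contains only terms of degree at least $qk+2j+i$, so it vanishes for $i\ge p_j$. Apply \eqref{extra}, divide by $j!$ and sum over $j$.
\end{proof}

\begin{theorem}\label{formulas}
Under the assumptions of Theorem \ref{main}, there are explicit cubature formulas of degree $m$ with
\begin{equation}\label{boundA}
r\le30(q+1)(2s+1)\dim\A^s_{d,1},
\end{equation}
and with
\begin{equation}\label{boundB}
r\le(q+1)\sum_{i=0}^s(m'-2i+1)(d+1)^i .
\end{equation}
They satisfy \eqref{estimate} with weights independent of $t$, and with a constant involving derivatives of $f$ up to order $m+1$. If $q\ge1$, we can require $\sum_j|\mu_j|\le1$. If $m$ is fixed and $m'$ is even, then
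\[
\rcub=(q+1)d^s+\Oh(d^{s-1})\qquad(d\to\infty).
\]
\end{theorem}

\begin{proof}
For \eqref{boundA} take $M=m$ in Proposition \ref{recursion} and put
\[
C_j=\sum_{l=1}^{2j+1}(-1)^{l-1}\binom{2j+1}lU_j(l).
\]
By property (1) and \eqref{extra}, $C_j$ agrees with $U_j(0)$ up to degree $2j$, so Lemma \ref{assemble} applies. The element $C_j$ is a combination of at most $(2j+1)(n_j+n_{j-1})$ points, and $(\exp(lhw)-1)^q$ of $q+1$ points. We have $p_j\le2(s-j+1)$, and $n_j+n_{j-1}\le\frac53(\frac23)^{s-j}n_s$ by Lemma \ref{dims}. The number of points in \eqref{explicit} is therefore at most
\[
\frac{10}3(q+1)(2s+1)\,n_s\sum_{i\ge0}(i+1)\Big(\frac23\Big)^i=30(q+1)(2s+1)\,n_s .
\]

For \eqref{boundB} let $\xi_0,\dots,\xi_d\in W_1\cong\R^d$ be the vertices of a centred regular simplex of circumradius $\sqrt d$. Then $\sum_\nu\xi_\nu=0$ and $\sum_\nu\xi_\nu^2=(d+1)\sum_{i\ge1}e_i^2$. Hence
\[
Q:=\frac1{d+1}\sum_{\nu=0}^d\exp(e_0+\xi_\nu)=1+L+\text{terms of degree at least }3,
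\]
and we may take $C_j=(Q-1)^j$. The points in \eqref{explicit} are now $\exp(\alpha lhw)\Delta_{lh}x$. Here $0\le\alpha\le q$, the element $x$ is a product of $i\le j$ factors $\exp(e_0+\xi_\nu)$, and $l\le p_j\le p_i$. Counting them according to $i$ gives \eqref{boundB}.

In both constructions the weights are $\Oh(h^{-q})$ as $h\to\infty$. For $q\ge1$ a large $h$ thus gives $\sum_j|\mu_j|\le1$. The error estimate is Lemma \ref{taylor} with $M=m$. The last assertion follows from \eqref{boundB}, Theorem \ref{lower} and Lemma \ref{dims}.
\end{proof}

\begin{remark}
Each trajectory first moves the initial value along $w$ and then follows straight segments. If $w$ is a combination of $e_0,\dots,e_d$, the first piece is a segment too. In the second construction no large $h$ is needed to control the weights in high dimension. Already for $h=1$ their absolute sum is at most $\sum_j2^{p_j+q+j}/j!\le2^{m+2}$, for every $d$.
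\end{remark}

\begin{remark}
We do not know whether the factor $2s+1$ in \eqref{boundA} can be removed. For $q=1$, odd $m'$ and $s\ge2$, we have located the leading constant of $\rcub$ only in $[4-2\theta_s,4]$. For $q\ge1$ the weights of a cubature formula sum to zero, so signs are unavoidable. For $q=0$ our weights are signed as well, and we obtain no upper bound for the positive formulas of \cite{LV}. In the iterated scheme of \cite{Tei} our formulas therefore replace the first step, which carries the derivative.
\end{remark}

\section{Applications}

\subsection{Example for $m=3$ and $d\ge1$}

Let $q=1$ and $w\in W_1$, so that the direction lies in the span of $V_1,\dots,V_d$. Formula \eqref{explicit} with $h=1$ and $C_j=(Q-1)^j$ reads
\[
w\exp(L)=(\exp(w)-1)\,Q-\frac56+2\exp(w)-\frac32\exp(2w)+\frac13\exp(3w)
\]
in $\A^3$. It uses $2d+6$ trajectories, each with at most two segments. By Theorem \ref{lower}, no rule has fewer than $2d$. The bound of \cite{Tei} is $2d^3+2d^2+6d+4$.

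\subsection{Example for $d=10$}

For $q=k=1$ the numbers of trajectories compare as follows.
\[
\begin{array}{c|r|r|r|r}
m&\text{lower bound}&\text{Theorem \ref{main}}&\text{bound \eqref{boundB}}&2\dim\A^m\\ \hline
3&20&24&28&2\,264\\
5&200&246&318&230\,926\\
7&2\,020&2\,488&3\,512&23\,552\,208
\end{array}
\]

\subsection{Example for $q=0$ in finite dimensions}

Let $\varrho$ be a product of $d$ even, non-negative weight functions on symmetric intervals, with all moments finite. Let $N_{\min}(2s+1,d,\varrho)$ be the least number of knots in the domain for a formula with real weights which integrates all polynomials of degree at most $2s+1$ exactly. M\"oller's bound \cite{Mol} gives $N_{\min}\ge(2-o(1))d^s/s!$ as $d\to\infty$. Hinrichs and Novak \cite{HN} conjectured that this is asymptotically sharp for all $s$ and $\varrho$. This is classical for $s=1$, and they proved it for $s=2,3$.

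\begin{corollary}
For every fixed $s\ge2$ and all such $\varrho$ we have
\[
N_{\min}(2s+1,d,\varrho)\sim\frac{2d^s}{s!}\qquad(d\to\infty).
\]
\end{corollary}

\begin{proof}
Take the second formula of Theorem \ref{formulas} with $q=0$ and $m=2s+1$. Apply the homomorphism $G^m\to\R^d$, $x\mapsto(x^1,\dots,x^d)$. Polynomials of degree at most $m$ pull back to $\Pol_m$, and $X_1$ is mapped to $B_1$. We thus obtain a formula of degree $2s+1$ for the Gaussian measure.

The image of a product of $i$ factors $\exp(e_0+\xi_\nu)$ does not depend on their order. So the number of knots is at most
\[
\sum_{i=0}^s(2s-2i+2)\binom{d+i}i=\frac{2d^s}{s!}+\Oh(d^{s-1}).
\]
By \cite[Theorem 2]{HN}, for $d\ge s\ge2$ the numbers $N_{\min}$ of any two such weight functions differ by at most $4^sd^{s-1}/(s-1)!$. Together with M\"oller's bound this proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJA} A. Bourdon, B. Jourdain and H. Andr\`es, \emph{Linear independence properties of the signature components of time-augmented stochastic processes}, arXiv:2601.10545.

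\bibitem{Dil} T. Dillon, \emph{Fixed-strength spherical designs}, arXiv:2502.06002.

\bibitem{FHLL} E. Ferrucci, T. Herschell, C. Litterer and T. Lyons, \emph{High-degree cubature on Wiener space through unshuffle expansions}, arXiv:2411.13707.

\bibitem{GM} A. Grundmann and H. M. M\"oller, \emph{Invariant integration formulas for the $n$-simplex by combinatorial methods}, SIAM J. Numer. Anal. 15 (1978), 282--290.

\bibitem{HT} S. Hayakawa and K. Tanaka, \emph{Monte Carlo construction of cubature on Wiener space}, arXiv:2008.08219.

\bibitem{HN} A. Hinrichs and E. Novak, \emph{Cubature formulas for symmetric measures in higher dimensions with few points}, Math. Comp. 76 (2007), 1357--1372; arXiv:math/0509101.

\bibitem{KCF} P. Koepernik, T. Coxon and J. Foster, \emph{ARCANE: Scalable high-degree cubature formulae for simulating SDEs without Monte Carlo error}, arXiv:2602.17151.

\bibitem{Kun} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

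\bibitem{LV} T. Lyons and N. Victoir, \emph{Cubature on Wiener space}, Proc. R. Soc. Lond. A 460 (2004), 169--198.

\bibitem{MN} Y. Ma and S. Ninomiya, \emph{A high-order recombination algorithm with adaptive scale selection for weak approximation of stochastic differential equations}, arXiv:2611.15564.

\bibitem{Mol} H. M. M\"oller, \emph{Lower bounds for the number of nodes in cubature formulae}, in: Numerische Integration, Internat. Ser. Numer. Math. 45, Birkh\"auser, 1979, 221--230.

\bibitem{Mon} R. Montgomery, \emph{A Tour of Subriemannian Geometries, Their Geodesics and Applications}, American Mathematical Society, 2002.

\bibitem{OTV} K. Oshima, J. Teichmann and D. Velu\v{s}\v{c}ek, \emph{A new extrapolation method for weak approximation schemes with applications}, arXiv:0911.4380.

\bibitem{Reu} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{Str} A. H. Stroud, \emph{Approximate Calculation of Multiple Integrals}, Prentice-Hall, 1971.

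\bibitem{TT} D. Talay and L. Tubaro, \emph{Expansion of the global error for numerical schemes solving stochastic differential equations}, Stochastic Anal. Appl. 8 (1990), 483--509.

\bibitem{Tei} J. Teichmann, \emph{Calculating the Greeks by cubature formulae}, Proc. R. Soc. A 462 (2006), 647--670; arXiv:math/0410112.

\end{thebibliography}

\end{document}
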